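\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}

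\title[Lipschitz classification of self-similar Cantor sets]{Orderings of monoid rings and the Lipschitz classification of self-similar Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Falconer--Marsh problem asks which algebraic properties of the contraction ratios determine a self-similar Cantor set up to bi-Lipschitz equivalence. We attach three invariants to such a set: a real hypersurface, a monoid, and an ideal of the monoid ring defined by orderings. We prove that they are complete for the ratio lists that we call exact, with any number of ratios and any multiplicative rank. A list can fail to be exact only if its polynomial is reducible and an arithmetic coincidence occurs on an extreme ray of its cone. The invariants are found by renormalizing a bi-Lipschitz map and choosing an extremal renormalization. In one family where the hypersurface and the monoid are constant, we compute the ideal and obtain a single rational number as a complete invariant.
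\end{abstract}

\maketitle

\section{Introduction}

A bi-Lipschitz bijection preserves the usual dimensions of a set and much of its finer geometry, so classifying sets up to such maps is a basic problem of fractal geometry. The first case to consider is that of \emph{dust-like} self-similar sets, which are disjoint unions of $m\geq2$ similar copies of themselves. Let $\rho=(\rho_1,\dots,\rho_m)\in(0,1)^m$ be the list of ratios, called the \emph{contraction vector}. The set is then bi-Lipschitz equivalent to the space $X_\rho=\{1,\dots,m\}^{\N}$, in which two distinct sequences with longest common prefix $u=u_1\cdots u_k$ are at distance $\rho_u=\rho_{u_1}\cdots\rho_{u_k}$. We write $X_\rho\simeq X_\tau$ for bi-Lipschitz equivalence.

The problem of describing this relation in terms of $\rho$ and $\tau$ goes back to D.~Cooper and T.~Pignataro \cite{CP} and to K.~Falconer and D.~Marsh \cite{FM}, who found algebraic necessary conditions. It is the central question of the survey \cite[Problem 1.6]{RRW13}. L.-F.~Xi and H.-J.~Ruan \cite{XR,Xi} characterized equivalence by the existence of a common graph-directed structure, a condition that is hard to check on the ratios. Algebraic answers have been obtained in special situations. H.~Rao, H.-J.~Ruan and Y.~Wang \cite{RRW12} treated two vectors of length two, a homogeneous vector against any other, and a multiplicatively independent vector against one of the same length (see also \cite{LRW}). L.-F.~Xi and Y.~Xiong \cite{XX} solved the commensurable case, where the ratios generate a cyclic group. There the invariants are the dimension $s$, the commensurability class and the ring $\Z[\rho_1^s,\dots,\rho_m^s]$. H.~Rao and Y.~Zhang \cite{RZ} proved that a directional growth function is an invariant, and solved the case of two coplanar vectors.

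We now describe our invariants. Let $\Delta$ be the multiplicative group generated by the entries of $\rho$ and $\tau$, and let $S_\rho$ be the monoid generated by the entries of $\rho$. We regard $P=\rho_1+\dots+\rho_m$ as a formal sum in the group ring $\Z[\Delta]$.
\begin{itemize}
\item The \emph{hypersurface} $V_\rho$ is the set of homomorphisms $\chi:\Delta\to\R_{>0}$ such that $\chi(P)=\sum_i\chi(\rho_i)=1$.
\item The \emph{scaling monoid} $\Sigma_\rho$ is the largest monoid $S$ with $S_\rho\subseteq S\subseteq\Delta\cap(0,1]$ that has the following property: for each $\sigma\in S$ there is $G\in\N[S]$, equal to $1$ on $V_\rho$, such that $\sigma G\in\N[S_\rho]$.
\item An \emph{ordering} of $\Z[\Sigma_\rho]$ is a total preorder compatible with addition and with multiplication by $\Sigma_\rho$. Its \emph{support} is the ideal of elements equivalent to $0$. The \emph{null ideal} $\fJ_\rho$ is the intersection of all supports that contain $1-P$.
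\end{itemize}
We call $\rho$ \emph{exact} if the ring $\Z[\Sigma_\rho]/\fJ_\rho$ is generated by $\rho_1,\dots,\rho_m$.

\begin{maintheorem}\label{thm:A}
Let $\rho$ and $\tau$ be exact contraction vectors. Then $X_\rho\simeq X_\tau$ if and only if $V_\rho=V_\tau$, $\Sigma_\rho=\Sigma_\tau$ and $\fJ_\rho=\fJ_\tau$.
\end{maintheorem}

Commensurable, coplanar and multiplicatively independent vectors are exact. So is every vector for which $1-P$ is irreducible, and every vector that passes a simple test on the extreme rays of its cone (Proposition~\ref{prop:exact}). The hypersurface is essentially dual to the growth function of \cite{RZ}, and plays the role of the beta function of S.~Tuncel \cite{Tun} for Markov chains. The main new object is the null ideal. It cannot be left out: Example~\ref{ex:three} gives inequivalent vectors that have the same hypersurface and generate the same monoid, and hence the same ring $\Z[\rho_1^s,\dots,\rho_m^s]$.

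Our approach has a parallel in the study of factor maps between substitutive subshifts by C.~Cabezas and J.~Leroy \cite{CL}, which builds on \cite{HP,ST,DL}. They conjugate a map by the two self-similar structures, show that the renormalized maps eventually range over a finite set, and pick a periodic one. For Cantor sets, the corresponding finiteness comes from \cite{CP,FM,XR,RRW12}. From this finite set we pick an element that is \emph{extremal for an ordering}, and we apply a maximum principle. This part needs no hypothesis.

\begin{maintheorem}\label{thm:B}
Let $\rho$ and $\tau$ be any contraction vectors with $X_\rho\simeq X_\tau$. Then $V_\rho=V_\tau$, $\Sigma_\rho=\Sigma_\tau$ and $\fJ_\rho=\fJ_\tau$. Moreover, for every support $\fn$ containing $1-P$, the entries of $\rho$ and those of $\tau$ generate the same subring of $\Z[\Sigma_\rho]/\fn$.
\end{maintheorem}

To build a bi-Lipschitz map, we must prevent the mismatch between corresponding pieces from growing along any branch. The key step (Lemma~\ref{lem:box}) shows that orderings are the only obstacle to this. It is related to the use of lexicographic half-spaces in the bounding games of M.~Jurdzi\'nski, R.~Lazi\'c and S.~Schmitz \cite{JLS}. In many cases the two theorems determine the whole equivalence class of a vector.

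\begin{maintheorem}\label{thm:C}
Suppose that $\rho$ is exact and that $\fJ_\rho$ is the support of one ordering, and let $\tau$ be any contraction vector. Then $X_\rho\simeq X_\tau$ if and only if $\tau$ is exact and has the same three invariants as $\rho$.
\end{maintheorem}

The hypothesis on $\rho$ holds for commensurable vectors, for vectors with $1-P$ irreducible, and for the family of Section~\ref{sec:family}. We do not settle the Falconer--Marsh problem for all non-exact vectors, and we do not give an algorithm for computing the null ideal.

Section~\ref{sec:def} sets up the notation and the first two invariants, and Section~\ref{sec:ord} studies orderings. Theorem~\ref{thm:B} is proved in Section~\ref{sec:rig}. Section~\ref{sec:split} contains the splitting theorem from which Theorems~\ref{thm:A} and~\ref{thm:C} are deduced in Section~\ref{sec:con}. We end with two questions.

\section{Definitions and first properties}\label{sec:def}

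\subsection{Notation and refinements}
Sums of elements of $\Delta$ are always formal. Thus $\Z[\Delta]$ is a ring of Laurent polynomials in $r$ variables, where $r$ is the rank of $\Delta$. The \emph{terms} of an element are the monomials with a nonzero coefficient. The \emph{level} of $\delta\in\Delta$ is $\ell(\delta)=-\log\delta$, and $L$ is the largest level of an entry of $\rho$ or $\tau$. We put
\[
P=\sum_i\rho_i,\qquad Q=\sum_j\tau_j,\qquad \Lambda_\rho=\Z[S_\rho].
\]
Unless stated otherwise, $\equiv$ is congruence modulo $(1-P)\Z[\Delta]$.

A \emph{$P$-refinement} of $F\in\N[\Delta]$ is obtained by replacing, finitely many times, one copy of a monomial $\delta$ by $\delta P$. For $n\in\R$, define the additive map $e_n:\Z[\Delta]\to\Z[\Delta]$ by $e_n\delta=\delta$ if $\ell(\delta)\geq n$, and $e_n\delta=e_n(\delta P)$ otherwise.

\begin{lemma}\label{lem:exit}
If $a\equiv b$ and all terms of $a$ and $b$ have level less than $n$, then $e_na=e_nb$. Consequently, $\Z[S]\cap(1-P)\Z[\Delta]=(1-P)\Z[S]$ for every monoid $S\supseteq S_\rho$.
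\end{lemma}

\begin{proof}
Write $a-b=(1-P)c$ and assume $c\neq0$. The term of $c$ of largest level, multiplied by the smallest entry of $\rho$, is a term of $a-b$. So every term $\delta$ of $c$ has level less than $n$, and then $e_n((1-P)\delta)=0$. The second statement follows because $a-e_na\in(1-P)\Z[S]$ for $a\in\Z[S]$.
\end{proof}

\subsection{The hypersurface}
The results of this subsection also hold for $m=1$, and for any finitely generated subgroup $\Delta\subseteq\R_{>0}$ containing the entries. Every line $\{\chi e^{-\theta\ell}:\theta\in\R\}$ in $\Hom(\Delta,\R_{>0})\cong\R^r$ meets $V=V_\rho$ exactly once, and transversally. Hence $V$ is a connected real analytic manifold of dimension $r-1$. For $a\in\Z[\Delta]$, let $\hat a$ be the function $\chi\mapsto\chi(a)$ on $V$. We write $a\gg0$ if $\inf_V\hat a>0$.

Since $\Z[\Delta]$ is countable, there is a point $\chi\in V$ such that $\chi(a)=0$ only when $\hat a=0$. We call such a point \emph{generic}. The ideal $\{a:\hat a=0\}$ is prime, meets $\Z$ trivially, contains $1-P$, and has a zero set of dimension at least $r-1$. It is therefore generated by an irreducible factor of $1-P$.

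\begin{lemma}\label{lem:limit}
Let $w:\Delta\to\R$ be a homomorphism with $w(\rho_i)\geq0$ for all $i$, and let $P_w$ be the sum of the entries with $w(\rho_i)=0$. Let $\chi\in\Hom(\Delta,\R_{>0})$ satisfy $\chi(P_w)=1$. Then $\chi_t=\chi e^{-tw-\theta(t)\ell}$ belongs to $V$ for some function $\theta$ with $\theta(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
As $t\to\infty$, the decreasing functions $\theta\mapsto(\chi e^{-tw-\theta\ell})(P)$ converge pointwise to $\theta\mapsto(\chi e^{-\theta\ell})(P_w)$. This limit is strictly decreasing and equals $1$ at $0$.
\end{proof}

If $P_w\neq0$, the lemma applies to $\chi=e^{-\theta\ell}$ for a suitable $\theta\geq0$. We will use a standard fact about a finitely generated monoid $S\subseteq\Delta$: a submonoid whose complement is an ideal of $S$ has the form $S\cap\ker w$, with $w\geq0$ on $S$.

\begin{lemma}\label{lem:polya}
Let $a,b\in\Lambda_\rho$ with $b\gg0$.
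\begin{enumerate}
\item We have $e_nb\in\N[S_\rho]$ for all large $n$.
\item There is $c\in\Lambda_\rho$ such that $|\hat a-\hat c\hat b|\leq2\hat b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the set of points $x$ of the standard simplex of $\R^m$ such that $x^\alpha=x^\beta$ whenever $\alpha,\beta\in\N^m$ and $\rho^\alpha=\rho^\beta$. A point of $K$ defines a monoid homomorphism $S_\rho\to[0,\infty)$. It is nonzero exactly on a set $S_\rho\cap\ker w$, where it agrees with a positive character of $\Delta$. By Lemma~\ref{lem:limit}, the points $(\chi(\rho_i))_i$ with $\chi\in V$ are dense in $K$.

(1) Lift $b$ to $\Z[x_1,\dots,x_m]$. The lift is positive on $K$. Finitely many binomials $x^\alpha-x^\beta$ define $K$ in the simplex. Adding a large multiple of the sum of their squares gives a lift that is positive on the simplex. We homogenize it with powers of $\sum x_i$. By P\'olya's theorem \cite{Pol}, its product with a high power of $\sum x_i$ has nonnegative coefficients. So $b$ is congruent to an element of $\N[S_\rho]$, and Lemma~\ref{lem:exit} applies.

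(2) The function $\hat a/\hat b$ extends continuously to $K$, and then to the simplex. Approximate it within $1$ by a Bernstein polynomial $\sum_{|\alpha|=n}c_\alpha x^\alpha$. Rounding the coefficients to integers changes the value by at most $\sum_{|\alpha|=n}x^\alpha\leq1$.
\end{proof}

For a homomorphism $w:\Delta\to\R$, let $\ini_wg$ be the part of $g$ carried by the terms that minimize $w$. We use the following theorem of D.~Handelman \cite{Han}; see also \cite{ET}. \emph{If $\chi(\ini_wg)\neq0$ for every $w$ and every $\chi\in\Hom(\Delta,\R_{>0})$, then $g$ has a nonzero multiple in $\R[\Delta]$ with nonnegative coefficients.} For $g\in\Z[\Delta]$ the multiplier can be taken in $\Z[\Delta]$, because the conditions on its coefficients are rational linear inequalities.

\begin{lemma}\label{lem:multiple}
There is a nonzero $F\in\N[\Delta]$ such that $Fa\equiv0$ whenever $\hat a=0$.
\end{lemma}

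\begin{proof}
Write $1-P=fg$, where $f$ generates $\{a:\hat a=0\}$. It suffices to check that the theorem applies to $g$. Suppose that $\chi(\ini_wg)=0$. Then $\chi(\ini_w(1-P))=0$, which forces $w(\rho_i)\geq0$ for all $i$ and $\chi(P_w)=1$. Lemma~\ref{lem:limit} gives $\chi_t(f)=0$. Taking the leading order as $t\to\infty$, we get $\chi(\ini_wf)=0$. Since $1-P_w=\ini_wf\cdot\ini_wg$, the function $\theta\mapsto(\chi e^{-\theta\ell})(1-P_w)$ has a double zero at $0$. But its derivative is positive.
\end{proof}

\subsection{The scaling monoid}
Let $S$ be a monoid with $S_\rho\subseteq S\subseteq\Delta\cap(0,1]$. A \emph{shape} over $S$ is an element $G\in\N[S]$ with $\hat G=1$. Its \emph{depth} is the largest level of its terms. We call $S$ \emph{admissible} for $\rho$ if each $\sigma\in S$ has a shape $G_\sigma$ over $S$ with $\sigma G_\sigma\in\N[S_\rho]$. The monoid $S_\rho$ is admissible, and so is the product of two admissible monoids. Hence there is a largest admissible monoid, which is $\Sigma_\rho$. We write
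\[
\Lambda=\Z[\Sigma_\rho],\qquad \fN=\{a\in\Lambda:\hat a=0\},\qquad \fN_\rho=\fN\cap\Lambda_\rho.
\]
By admissibility, $\Lambda=\Lambda_\rho+\fN$. The \emph{cone} of $\rho$ is the convex cone spanned by its entries in $\Delta\otimes\R$.

\begin{lemma}\label{lem:finite}
Every element of $\Sigma_\rho$ has a positive power in $S_\rho$, and $\Sigma_\rho$ is a finite union of sets $\sigma S_\rho$. In particular, $\Lambda$ is Noetherian, and there are finitely many shapes of depth at most a given number.
\end{lemma}

\begin{proof}
For $\sigma\in\Sigma_\rho$, the function $\hat\sigma=\widehat{\sigma G_\sigma}$ is bounded. Suppose that $\sigma$ is not in the cone. Then some $w$ is nonnegative on the entries and negative at $\sigma$. After subtracting a nonnegative multiple of $\ell$, we may assume that $P_w\neq0$. Lemma~\ref{lem:limit} gives $\chi_t(\sigma)\to\infty$, a contradiction. So $\Sigma_\rho$ lies in the cone, which proves the first statement.

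By Gordan's lemma, the elements of $\Delta$ in the cone span a finitely generated $\Lambda_\rho$-module. Its submodule $\Lambda$ is then generated by finitely many monomials. Thus only finitely many elements of $\Sigma_\rho$ have level below a given bound, and $\hat G=1$ bounds the coefficients of a shape $G$.
\end{proof}

\begin{lemma}\label{lem:unram}
There is $g\in\Lambda$ with $g\gg0$ and $g\fN\subseteq\fN_\rho\Lambda$.
\end{lemma}

\begin{proof}
For $\sigma\in\Sigma_\rho$ put $\tilde\sigma=\sigma G_\sigma\in\Lambda_\rho$. The ideal $\fN$ is generated by $\fN_\rho$ and finitely many elements $\sigma-\tilde\sigma$. It suffices to find, for each such $\sigma$, some $g_\sigma\gg0$ with $g_\sigma(\sigma-\tilde\sigma)\in\fN_\rho\Lambda$.

Choose $n\geq 1$ such that $\varepsilon^n\in S_\rho$ for every term $\varepsilon$ of $G_\sigma$, and put $a_\varepsilon=\sum_{i=0}^{n-1}\varepsilon^i\tilde\varepsilon^{\,n-1-i}$. Then
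\[
a_\varepsilon\tilde\varepsilon\,(\sigma-\tilde\sigma)=a_\varepsilon(\sigma\varepsilon-\tilde\sigma\tilde\varepsilon)-\sigma(\varepsilon^n-\tilde\varepsilon^{\,n}),
\]
and both differences on the right lie in $\fN_\rho$. Take $g_\sigma=\sum_\varepsilon a_\varepsilon\tilde\varepsilon$. The function $\hat g_\sigma=n\sum_\varepsilon\hat\varepsilon^{\,n}$ is bounded away from $0$ because $\hat G_\sigma=1$.
\end{proof}

\section{Orderings and exactness of contraction vectors}\label{sec:ord}

In this section we show that the null ideal differs from $\fN$ only by nilpotent elements. We then give criteria for exactness.

\begin{definition}
Let $S$ be $S_\rho$ or $\Sigma_\rho$. An \emph{ordering} of $\Z[S]$ is a subset $\cO$ such that $\cO+\cO\subseteq\cO$, $S\cO\subseteq\cO$ and $\cO\cup-\cO=\Z[S]$. Its \emph{support} is the ideal $\cO\cap-\cO$. We write $a\succeq b$ if $a-b\in\cO$.
\end{definition}

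The set $\cO$ is not required to be closed under products. We write $\fJ=\fJ_\rho$.

\begin{lemma}\label{lem:ord}
Let $S$ be $S_\rho$ or $\Sigma_\rho$, and let $\cO$ be an ordering of $\Z[S]$ whose support $\fn$ contains $1-P$.
\begin{enumerate}
\item If $F\in\N[S]$ and $Fa\in\fn$, then $\delta a\in\fn$ for every term $\delta$ of $F$.
\item If $b\in\Lambda_\rho$ and $b\gg0$, then $a\in\cO$ if and only if $ba\in\cO$.
\item Let $\cC$ be a set closed under addition and under multiplication by $S$, with $\cC\cup-\cC=\fN\cap\Z[S]$. Then $\cC\cap-\cC$ is the support of an ordering of $\Z[S]$. In particular, $\fN$ is a support and $\fJ\subseteq\fN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $a\succeq0$. Then $Fa\succeq\delta a\succeq0$.

(2) For a large integer $k$, Lemma~\ref{lem:polya} shows that $kb-1$ is congruent to an element of $\N[S_\rho]$. So $a\succeq0$ implies $kba\succeq a$, and $a\preceq 0$ implies $kba\preceq a$. Hence $a$ and $ba$ have the same sign.

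(3) Take $\cC\cup\{a:\chi(a)>0\}$, with $\chi\in V$ generic.
\end{proof}

\begin{proposition}\label{prop:nil}
Some power of $\fN$ is contained in $\fJ$. Consequently, every shape is invertible modulo $\fJ$. Moreover, if $g\in\Lambda$, $g\gg0$ and $ga\in\fJ$, then $a\in\fJ$.
\end{proposition}

\begin{proof}
Let $\fq$ be a minimal prime over $\fJ$. We show that $\fN\subseteq\fq$. As $\Lambda$ is Noetherian, $\fq=\{c:ca_0\in\fJ\}$ for some $a_0$. By Lemma~\ref{lem:ord}(1), if an element of $\N[\Sigma_\rho]$ lies in $\fq$, then so do all its terms.

Write $S'=\Sigma_\rho\setminus\fq$ as $\Sigma_\rho\cap\ker w$, with $w\geq0$ on $\Sigma_\rho$. We have $1-P_w\in\fq$, so $P_w\neq0$. Let $h\in\fN$, and let $h'$ be its part carried by $S'$. By Lemma~\ref{lem:limit}, $h'$ vanishes on the hypersurface of $P_w$. Apply Lemma~\ref{lem:multiple} to $P_w$ in the group generated by $S'$, and clear denominators. We obtain a nonzero $F\in\N[S']$ with $Fh'\in(1-P_w)\Lambda\subseteq\fq$. Since $F\notin\fq$, we get $h'\in\fq$, and so $h\in\fq$.

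Thus $\fN^k\subseteq\fJ$ for some $k$, and the elements of $1+\fN$ are invertible modulo $\fJ$. For the last statement, choose $b\in\Lambda_\rho$ with $g-b\in\fN$. Then $b^k\in g\Lambda+\fJ$, so $b^ka\in\fJ$, and Lemma~\ref{lem:ord}(2) gives $a\in\fJ$.
\end{proof}

Let $\Delta_\rho$ be the group generated by the entries of $\rho$. For an extreme ray $\Phi$ of the cone, define $s_\Phi\geq0$ by the real equation $\sum_{\rho_i\in\Phi}\rho_i^{s_\Phi}=1$.

\begin{proposition}\label{prop:exact}
The vector $\rho$ is exact in each of the following cases.
\begin{enumerate}
\item The element $1-P$ is irreducible in $\Z[\Delta_\rho]$.
\item The group $\Delta_\rho$ is cyclic.
\item For every extreme ray $\Phi$, each $\varepsilon\in\Delta\cap\Phi$ such that $\varepsilon^{s_\Phi}$ lies in the subring $\Z[\rho_i^{s_\Phi}:\rho_i\in\Phi]$ of $\R$ belongs to the group generated by the entries on $\Phi$.
\end{enumerate}
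In the first two cases, $\fJ=\fN$.
\end{proposition}

The vector $\rho$ is \emph{coplanar} if some homomorphism $\Delta_\rho\to\Z$ sends every entry to $1$. This includes multiplicatively independent vectors. In suitable coordinates we then have $1-P=1-tP'$, with $P'$ free of the variable $t$, so case (1) applies.

\begin{proof}
In case (1), we have $\fN_\rho=(1-P)\Lambda_\rho\subseteq\fJ$. In case (2), Lemma~\ref{lem:multiple} applied in $\Delta_\rho$ gives a nonzero $F\in\N[S_\rho]$ with $F\fN_\rho\subseteq\fJ$. Here $\hat F$ is a positive constant, so again $\fN_\rho\subseteq\fJ$. In both cases, Lemma~\ref{lem:unram} and Proposition~\ref{prop:nil} give $\fJ=\fN$, and hence $\Lambda=\Lambda_\rho+\fJ$.

In case (3), fix $\sigma\in\Sigma_\rho$ and an extreme ray $\Phi$. Let $\xi:\Lambda\to\R$ be the ring homomorphism that sends $\delta\in\Phi$ to $\delta^{s_\Phi}$ and the other monomials to $0$. By Lemma~\ref{lem:limit}, it is a limit of points of $V$. So it vanishes on $\fN$, and $\xi(\Lambda)=\xi(\Lambda_\rho)$. As $\xi(G_\sigma)=1$, the shape $G_\sigma$ has a term $\varepsilon\in\Phi$. By hypothesis, $\varepsilon$ is a quotient of products of entries on $\Phi$. Since $\sigma\varepsilon\in S_\rho$, we get $\sigma\lambda_\Phi\in S_\rho$ for some nonempty product $\lambda_\Phi$ of entries on $\Phi$.

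Every entry of $\rho$ has a positive power that is a product of the elements $\lambda_\Phi$. Hence $\sigma P^n\in\Lambda_\rho$ for large $n$, and $\sigma\equiv\sigma P^n$.
\end{proof}

\section{Rigidity of bi-Lipschitz maps between self-similar Cantor sets}\label{sec:rig}

This section proves Theorem~\ref{thm:B}. We write $X=X_\rho$ and $Y=X_\tau$, and $[u]$ for the cylinder of a word $u$. For a clopen set $U\subseteq X$ that is the disjoint union of cylinders $[u]$, the function $\mu(U)=\sum\hat\rho_u$ on $V_\rho$ does not depend on the decomposition. We define $\nu$ on $Y$ in the same way.

Suppose that $V_\rho=V_\tau=V$. A \emph{linear embedding with factor} $c:V\to\R_{>0}$ is a homeomorphism $\phi$ from $X$ onto a clopen subset of $Y$ such that $\nu(\phi U)=c\,\mu(U)$ for all clopen $U$. We use the same term for maps between any two of the spaces $X$ and $Y$. Factors multiply under composition. The map $x\mapsto ux$, also denoted by $u$, has factor $\hat\rho_u$.

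\subsection{Finiteness of the renormalizations}
The first two paragraphs of the next proof follow \cite{CP,FM,XR,RRW12}.

\begin{proposition}\label{prop:renorm}
If $X\simeq Y$, then $V_\rho=V_\tau$. Moreover, there is a linear embedding $\phi:X\to Y$, together with partitions of the sets $\phi[u]$ into cylinders $[v]$, such that the elements $G_u=\rho_u^{-1}\sum_v\tau_v$ of $\N[\Delta]$ take finitely many values.
\end{proposition}

For any such partitions, and any $u$ and $n$, we have
\begin{equation}\label{eq:mean}
G_u\equiv\sum_{|w|=n}\rho_wG_{uw}\pmod{1-Q},
\end{equation}
because two partitions of $\phi[u]$ into cylinders have a common refinement.

\begin{proof}
Let $\phi:X\to Y$ be a bijection with bi-Lipschitz constant $C$. Let $v(u)$ be the longest word with $\phi[u]\subseteq[v(u)]$. Define the renormalized map $\phi_u:X\to Y$ by
\[
\phi(ux)=v(u)\,\phi_u(x).
\]
The diameter of $\phi[u]$ is $\tau_{v(u)}$, so $C^{-1}\leq\tau_{v(u)}/\rho_u\leq C$. The distance from $\phi[u]$ to its complement is at least $\rho_u/C$. Hence $\phi_u(X)$ is a union of cylinders of a length independent of $u$, and we use these cylinders to define $G_u$. Also, $v(ui)$ extends $v(u)$ by a word of bounded length.

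The spaces $X$ and $Y$ have the same dimension $s$, so $\chi_0(\delta)=\delta^s$ lies in $V_\rho\cap V_\tau$. The positive numbers $q(u)=\chi_0(G_u)$ are bounded and satisfy $q(u)=\sum_i\rho_i^sq(ui)$, and the quotients $q(ui)/q(u)$ take finitely many values. If $q(u_0)$ is close enough to $\sup q$, then no quotient $q(u_0i)/q(u_0)$ exceeds $1$, so all of them equal $1$. By induction, $q$ is constant on the extensions of $u_0$. For these words $u$, the ratio $\tau_{v(u)}/\rho_u$ is determined by $\phi_u(X)$, so $G_u$ takes finitely many values.

Let $\chi\in V_\tau$. By \eqref{eq:mean} for $u_0$, the sequence $\chi(P)^n$ is bounded away from $0$ and $\infty$, so $\chi\in V_\rho$. By symmetry, $V_\rho=V_\tau$. Now take $\chi$ generic, and choose an extension $u_1$ of $u_0$ that maximizes $\chi(G_{u_1})$. By \eqref{eq:mean}, $\chi(G_{u_1w})=\chi(G_{u_1})$ for all $w$, and so $\hat G_{u_1w}=\hat G_{u_1}$. The map $x\mapsto\phi(u_1x)$ has the required properties.
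\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Let $\phi$ and $G_u$ be given by Proposition~\ref{prop:renorm}, and let $c$ be the factor of $\phi$. Let $T_X$ be the set of $\delta\in\Delta$ such that $\hat\delta$ is the factor of a linear embedding $X\to X$. It is a monoid, and $S_\rho\subseteq T_X\subseteq(0,1]$. Define $T_Y$ likewise.

\begin{claim}\label{cl:monoid}
We have $T_X\subseteq\Sigma_\rho=\Sigma_\tau$.
\end{claim}

\begin{proof}
Let $\psi:X\to X$ have factor $\hat\delta$, and partition $\psi(X)$ into cylinders $[u]$. The maps $\psi^{-1}\circ u$ show that $\rho_u/\delta\in T_X$, and $\sum_u\rho_u/\delta$ is a shape. So $T_X$ is admissible for $\rho$.

Fix a letter $i$. Choose $v$ and $n$ with $\phi[i^n]\subseteq[v]\subseteq\phi(X)$. Put $\alpha=v^{-1}\circ\phi\circ i^n$ and $\beta=\phi^{-1}\circ v$. The product of their factors is $\hat\rho_i^{\,n}$. Considering the maps $\beta\circ\psi\circ\alpha$ for $\psi:Y\to Y$, we get $\rho_i^nT_Y\subseteq T_X$.

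Let $\sigma\in T_XT_Y$. It follows that, for some $n$, we have $\sigma\rho_u\in T_X$ for all words $u$ of length $n$. Choose shapes $H_u$ over $T_X$ with $\sigma\rho_uH_u\in\N[S_\rho]$. The shape $\sum_{|u|=n}\rho_uH_u$ shows that $T_XT_Y$ is admissible for $\rho$. Using $\beta$ in place of $\phi$, we see that it is also admissible for $\tau$.

Finally, let $\sigma\in\Sigma_\rho$. For each term $\gamma$ of $G_\sigma$ we have $\sigma\gamma\in T_XT_Y$, so there is a shape $H_\gamma$ over $T_XT_Y\subseteq\Sigma_\rho$ with $\sigma\gamma H_\gamma\in\N[S_\tau]$. Replacing each $\gamma$ by $\gamma H_\gamma$ in $G_\sigma$ shows that $\Sigma_\rho$ is admissible for $\tau$. By symmetry, $\Sigma_\rho=\Sigma_\tau$.
\end{proof}

\begin{claim}
There is $F\in\N[\Delta]$ such that every $FG_u$ is a shape over $\Sigma_\rho$.
\end{claim}

\begin{proof}
Fix $[v_0]\subseteq\phi(X)$, partition $\phi^{-1}[v_0]$ into cylinders $[u']$, and put $F=\sum_{u'}\rho_{u'}/\tau_{v_0}$. Then $\hat F=1/c$, while $\hat G_u=c$. If $[v]\subseteq\phi[u]$, the linear embedding
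\[
(u^{-1}\circ\phi^{-1}\circ v)\circ(v_0^{-1}\circ\phi\circ u')
\]
shows that $(\tau_v/\rho_u)(\rho_{u'}/\tau_{v_0})\in T_X$. We conclude with Claim~\ref{cl:monoid}.
\end{proof}

We now apply the maximum principle to the finitely many shapes $E_u=FG_u$, which still satisfy \eqref{eq:mean}. Consider an ordering of $\Lambda$ whose support $\fn$ contains $1-Q$. Choose $u$ with $E_u$ maximal and $u'$ with $E_{u'}$ minimal. By \eqref{eq:mean},
\[
(1-P)E_u\preceq0\preceq(1-P)E_{u'}.
\]
Multiplication by a shape preserves the ordering. So, whichever sign $1-P$ has, one of these two products lies in $\fn$. Shapes are invertible modulo $\fJ_\tau\subseteq\fn$, hence $1-P\in\fn$. By symmetry, a support contains $1-P$ if and only if it contains $1-Q$. Thus $\fJ_\rho=\fJ_\tau$.

Keep the same ordering and the same $u$. The sum $\sum_{|w|=n}\rho_w(E_u-E_{uw})$ lies in $\fn$ and its summands are nonnegative, so each summand lies in $\fn$. Modulo $\fn$, the additive group generated by all the elements $\rho_wE_{uw}$ is therefore $E_u\Lambda_\rho$. Every cylinder $[v]\subseteq\phi[u]$ is a disjoint union of sets $\phi[uw]$, so this group is also generated by the elements $F\tau_v/\rho_u$ with $[v]\subseteq\phi[u]$. Hence it is stable under multiplication by each $\tau_j$. As $E_u$ is invertible modulo $\fn$, we get $\Lambda_\tau\subseteq\Lambda_\rho+\fn$. The other inclusion follows by symmetry. \qed

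\section{Splitting pairs of shapes with bounded depth}\label{sec:split}

Throughout this section, $\rho$ is exact, that is, $\Lambda=\Lambda_\rho+\fJ$. Shapes are taken over $\Sigma_\rho$, and refinements are $P$-refinements. A pair of shapes represents two clopen sets that are to be matched. We want to cut it into smaller pairs whose complexity does not depend on that of the original pair. Given $\cB\subseteq\fN$, we call a pair of shapes $(F,G)$ \emph{$\cB$-balanced} if $G-(1+z)F\in\fJ$ for some $z\in\cB$.

\begin{theorem}\label{thm:split}
There are a finite set $\cB\subseteq\fN_\rho$ containing $0$ and a number $k$ such that the following hold for every $\cB$-balanced pair $(F,G)$.
\begin{enumerate}
\item There are refinements $\sum\delta_i$ of $F$ and $\sum\delta_iG_i$ of $G$, with $\delta_i\in\Sigma_\rho$, such that each $(1,G_i)$ is $\cB$-balanced and each $G_i$ has depth at most $k$.
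\item There are refinements $\sum\delta_iF_i$ of $F$ and $\sum\delta_i$ of $G$, with $\delta_i\in\Sigma_\rho$, such that each $(F_i,1)$ is $\cB$-balanced.
\end{enumerate}
\end{theorem}

The proof separates two kinds of error. Errors in a certain ideal $\fE\subseteq\fJ$ can be absorbed at once, whatever their size. The other errors in $\fJ$ are absorbed one generator at a time, by moving $z$ inside $\cB$.

\subsection{Elementary splittings}
Let $F,G\in\N[\Sigma_\rho]$. We say that $(F,G)$ \emph{splits into the shapes} $G_1,\dots,G_p$ if
\[
F\equiv\sum\delta_i\quad\text{and}\quad G\equiv\sum\delta_iG_i
\]
for some $\delta_i\in\Sigma_\rho$. We write $F\to_kG$ if the $G_i$ can be taken in $1+\fJ$ and of depth at most $k$, and $F\to G$ if this holds for some $k$. The relation $\to_k$ depends only on congruence classes. It is preserved by sums and by multiplication by elements of $\Sigma_\rho$.

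\begin{lemma}\label{lem:compose}
Suppose that $(F,G)$ splits into shapes $G_i$ of depth at most $k$.
\begin{enumerate}
\item For all large $n$, we may take $\sum\delta_i=e_nF$, with each $G_i$ repeated as needed. Then $e_{n+k+L}G=\sum\delta_iG_i'$, where $G_i'$ is a refinement of $G_i$ of depth at most $k+2L$.
\item If $G\to_lH$, then $(F,H)$ splits into shapes of depth at most $k+l+2L$, each congruent modulo $\fJ$ to some $G_i$.
\end{enumerate}
In particular, $F\to_kG\to_lH$ implies $F\to_{k+l+2L}H$.
\end{lemma}

\begin{proof}
(1) Let $n$ exceed the levels of the $\delta_i$ and of the terms of $F$ and $G$. Replace each $\delta_i$ by $e_n\delta_i$. The new monomials $\delta_i$ have levels in $[n,n+L)$, and their sum is $e_nF$ by Lemma~\ref{lem:exit}. The same lemma gives $e_{n+k+L}G=\sum e_{n+k+L}(\delta_iG_i)$, and all these terms have level less than $n+k+2L$.

(2) Apply (1) to $(G,H)$ as well. For large $n$, the element $H$ is congruent to the sum obtained from $\sum\delta_iG_i'$ by multiplying each monomial, counted with multiplicity, by a shape in $1+\fJ$ of depth at most $l$.
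\end{proof}

\begin{lemma}\label{lem:linear}
Let $j_1,\dots,j_p\in\fJ\cap\Lambda_\rho$ and let $C$ be a positive integer. There is $k$ such that $F\to_kF'$ whenever $F,F'\in\Lambda_\rho$ are shapes and $F'-F\equiv\sum a_lj_l$, with $a_l\in\Lambda_\rho$ and $|\hat a_l|\leq C-1$.
\end{lemma}

\begin{proof}
We have $CF\pm a_l\gg0$. By Lemma~\ref{lem:polya}, $|e_na_l|\leq Ce_nF$ coefficientwise for large $n$. Writing $e_nF=\sum\delta_i$, we get $e_na_l=\sum_ic_{il}\delta_i$ with integers $|c_{il}|\leq C$. Thus
\[
F'\equiv\sum_i\delta_i\Bigl(1+\sum_lc_{il}j_l\Bigr).
\]
The elements in parentheses range over a fixed finite set, and each is congruent to a shape by Lemma~\ref{lem:polya}.
\end{proof}

\begin{lemma}\label{lem:convert}
\begin{enumerate}
\item There is $k_0$ such that every shape $G$ has a shape $\tilde G\in\Lambda_\rho$ with $G\to_{k_0}\tilde G\to_{k_0}G$.
\item If two shapes $F$ and $G$ are congruent modulo $\fJ$, then $F\to G$.
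\item Modulo $1-P$, every element of $\fJ$ is a $\Lambda_\rho$-linear combination of elements $H-1$, with $H$ a shape in $1+\fJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, the shapes $G_\sigma$ can be chosen in a finite set. By Proposition~\ref{prop:nil}, exactness and Lemma~\ref{lem:polya}, each of them has an inverse modulo $\fJ$ which is a shape in $\Lambda_\rho$. Multiplying by this inverse, we may assume that $G_\sigma\in1+\fJ$.

For a shape $G=\sum\gamma$, put $\tilde G=\sum\gamma G_\gamma\in\Lambda_\rho$. Then $G\to\tilde G$ with a uniform bound. In particular $G_\sigma\to\tilde G_\sigma$, and $\tilde G_\sigma\to1$ by Lemma~\ref{lem:linear}. So $G_\sigma\to1$ with a uniform bound, and summing gives $\tilde G\to G$. This proves (1). For (2), use $F\to\tilde F\to\tilde G\to G$, where the middle step is Lemma~\ref{lem:linear}.

For (3), note that $\fJ$ is spanned by $\fJ\cap\Lambda_\rho$ and the elements $\sigma-\sigma G_\sigma$. If $j\in\fJ\cap\Lambda_\rho$, then $1+j$ is congruent to a shape. Also $\sigma G_\sigma\to\sigma$. So Lemma~\ref{lem:compose}(1) gives $\sigma-\sigma G_\sigma\equiv\sum\delta_i(H_i-1)$, with $\sum\delta_i=e_n(\sigma G_\sigma)\in\N[S_\rho]$ and shapes $H_i\in1+\fJ$.
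\end{proof}

\subsection{Errors that are absorbed at once}
Let $I$ be the ideal $\fN_\rho\fJ+(1-P)\Lambda$ of $\Lambda$, and put
\[
\fE=\{a\in\Lambda_\rho:\ ba\in I\text{ for some }b\in\Lambda_\rho\text{ with }b\gg0\}.
\]
This is an ideal of $\Lambda_\rho$. It contains $1-P$, and it lies in $\fJ$ by Proposition~\ref{prop:nil}.

\begin{lemma}\label{lem:absorb}
There is $k_1$ such that $F\to_{k_1}F'$ for all shapes $F,F'\in\Lambda_\rho$ with $F'-F\in\fE$.
\end{lemma}

\begin{proof}
Fix generators $j_1,\dots,j_p$ of $\fE$. By Lemma~\ref{lem:convert}(3), there are $b\in\Lambda_\rho$ with $b\gg0$, shapes $H_1,\dots,H_q\in1+\fJ$ and elements $h_{li}\in\fN_\rho$ such that $bj_l\equiv\sum_ih_{li}(H_i-1)$. These choices do not depend on $F$ and $F'$.

Write $F'-F=\sum a_lj_l$. By Lemma~\ref{lem:polya}, there are $c_l\in\Lambda_\rho$ with $|\hat a_l-\hat c_l\hat b|\leq2\sup\hat b$, and a shape $F''\in\Lambda_\rho$ with $F''\equiv F+\sum(a_l-c_lb)j_l$. Lemma~\ref{lem:linear} gives $F\to F''$ with a uniform bound. Moreover,
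\[
F'-F''\equiv\sum_ix_i(H_i-1),\qquad x_i=\sum_lc_lh_{li}\in\fN_\rho.
\]
Since $1\pm2qx_i\gg0$, we have $2q|e_nx_i|\leq e_n1$ coefficientwise for large $n$. Let $x_i^+,x_i^-\in\N[S_\rho]$ be the positive and negative parts of $e_nx_i$. Then $\sum_i\hat x_i^\pm\leq1/2$. By Lemma~\ref{lem:polya}, there are $R,R'\in\N[S_\rho]$ with $F''\equiv R+\sum x_i^+$ and $F'\equiv R'+\sum x_i^-$. The relations $1\to H_i\to1$ now give
\[
F''\to R+\sum x_i^+H_i\equiv R'+\sum x_i^-H_i\to F',
\]
with bounds that depend only on the $H_i$.
\end{proof}

The null ideal is defined by orderings of $\Lambda$, whereas refinements only multiply by elements of $S_\rho$. The next lemma shows that this makes no difference modulo $\fE$.

\begin{lemma}\label{lem:extend}
If the support of an ordering $\cO$ of $\Lambda_\rho$ contains $\fE$, then it contains $\fJ\cap\Lambda_\rho$.
\end{lemma}

\begin{proof}
Let $A$ be the localization of $\Lambda/I$ at the set of all $g\in\Lambda$ with $g\gg0$. Let $A_0$ be the subring of fractions $a/b$ with $a,b\in\Lambda_\rho$ and $b\gg0$. We have $A=A_0+\fN A$, and $\fN A=\fN_\rho A$ by Lemma~\ref{lem:unram}. Iterating gives $A=A_0+\fN_\rho^nA$ for all $n$. By Proposition~\ref{prop:nil}, $\fN_\rho^n\subseteq\fN_\rho\fJ$ for large $n$. Hence $A=A_0$.

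The kernel of $\Lambda_\rho\to A$ is $\fE$. Indeed, let $a\in\Lambda_\rho$ and $ga\in I$ with $g\gg0$. Then $a\in\fN_\rho$. By exactness there is $b\in\Lambda_\rho$ with $b-g\in\fJ$, and $ba=ga+(b-g)a\in I$.

Declare $a/b\in A_0$ nonnegative if $a\in\cO$. By Lemma~\ref{lem:ord}(2), this is well defined. It gives a total preorder on $A$ compatible with addition and with multiplication by $S_\rho$. Let $\sigma\in\Sigma_\rho$, and write $G_\sigma=a/b$ in $A_0$. Then $\hat a=\hat b$, so $a\gg0$. It follows that multiplication by $\sigma=(\sigma G_\sigma)b/a$ preserves the preorder.

The preorder therefore pulls back to an ordering of $\Lambda$ that extends $\cO$. Its support contains $1-P$, and hence contains $\fJ$.
\end{proof}

\subsection{A finite invariant set}
Fix generators $j_1,\dots,j_p$ of the ideal $\fJ\cap\Lambda_\rho$ of $\Lambda_\rho$, and assume that the list is closed under change of sign.

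\begin{lemma}\label{lem:box}
There is a finite set $\cB\subseteq\fN_\rho$ containing $0$ with the following property. For all $z\in\cB$ and $1\leq l\leq p$, there are an integer $n$ and elements $z_w\in\cB$ such that
\[
z+j_l-\sum_{|w|=n}\rho_wz_w\in\fE.
\]
\end{lemma}

\begin{proof}
Let $\leq$ be a total order on the abelian group $\fN_\rho$, compatible with addition but not necessarily with any multiplication. Let $\cC$ be the set of sums of an element of $\fE$ and finitely many elements $\rho_ud$ with $d\leq0$. By Lemma~\ref{lem:ord}(3), $\cC\cap-\cC$ is the support of an ordering of $\Lambda_\rho$. By Lemma~\ref{lem:extend}, every $j_l$ lies in $\cC$. Replacing each $\rho_u$ by the sum of the $\rho_w$ over the extensions $w$ of $u$ of a large length $n$, we obtain
\begin{equation}\label{eq:cert}
j_l-\sum_{|w|=n}\rho_wd_{l,w}\in\fE,\qquad d_{l,w}\leq0\quad\text{for all }l\text{ and }w.
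\end{equation}
The total orders on $\fN_\rho$ form a compact subspace of $\{0,1\}^{\fN_\rho}$, and a given family $(d_{l,w})$ satisfies \eqref{eq:cert} for an open set of orders. So finitely many families suffice for all orders. Let $W$ be the finite set of nonzero elements that occur in them.

Call a subset of $W$ \emph{dependent} if a nontrivial combination of its elements with coefficients in $\N$ is zero. Choose $M\geq1$ such that every dependent subset has such a combination with coefficients at most $M$. Put
\[
\cB=\Bigl\{\sum_{d\in W}c_d\,d:\ c_d\in\{0,1,\dots,M\}\Bigr\}.
\]
Let $z\in\cB$, and choose a representation with $\sum c_d$ minimal. The set $W_z=\{d:c_d=M\}$ is not dependent, since otherwise we could subtract a vanishing combination. As $\fN_\rho$ is torsion-free, some total order makes every element of $W_z$ positive. Take one of our families satisfying \eqref{eq:cert} for this order. No $d_{l,w}$ lies in $W_z$, so $z_w=z+d_{l,w}$ belongs to $\cB$. Since $1-P^n\in\fE$, these elements have the required property.
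\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Take $\cB$ from Lemma~\ref{lem:box}. For $z\in\cB$, fix a shape $U_z\in\Lambda_\rho$ with $U_z\equiv1+z$. Suppose that $G-(1+z)F\in\fJ$.

(1) The pair $(F,FU_z)$ splits into copies of $U_z$, and $FU_z\to G$ by Lemma~\ref{lem:convert}(2). By Lemma~\ref{lem:compose}(2), $(F,G)$ splits into shapes in $1+z+\fJ$. It is enough to prove the following: for every shape $H\in1+z+\fJ$, the pair $(1,H)$ splits into shapes in $1+\cB+\fJ$ whose depth is bounded independently of $H$ and $z$. Indeed, $(F,G)$ then splits into such shapes too, and Lemma~\ref{lem:compose}(1) provides the refinements.

Write $\tilde H=1+z+\sum a_lj_l$. Since the list of generators is symmetric, we can take $a_l\in\N[S_\rho]$. For large $n$, we then have
\[
\tilde H\equiv\sum_{|w|=n}\rho_w(1+z+y_w),
\]
where each $y_w$ is a finite sum of generators $j_l$. If $y=j_l+y'$ and $z'\in\cB$, Lemma~\ref{lem:box} rewrites $1+z'+y$, modulo $\fE$, as $\sum_{|w|=n'}\rho_w(1+z'_w+y')$ with $z'_w\in\cB$. Each new summand contains one generator fewer.

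After finitely many rounds, we obtain a refinement $\sum\delta_i$ of $1$ and elements $z_i\in\cB$ such that the shape $H'=\sum\delta_iU_{z_i}\in\Lambda_\rho$ satisfies $\tilde H-H'\in\fE$. The pair $(1,H')$ splits into the shapes $U_{z_i}$. By Lemmas~\ref{lem:absorb} and~\ref{lem:convert}, $H'\to_{k_1}\tilde H\to_{k_0}H$. We conclude with Lemma~\ref{lem:compose}(2).

(2) Let $U$ be a shape that is inverse to $U_z$ modulo $\fJ$; it exists by Proposition~\ref{prop:nil}, exactness and Lemma~\ref{lem:polya}. The pair $(G,GU)$ splits into copies of $U$, and $GU\to F$. So $(G,F)$ splits into shapes $F_i\in U+\fJ$, which satisfy $1-(1+z)F_i\in\fJ$. Apply Lemma~\ref{lem:compose}(1).
\end{proof}

\section{Construction of bi-Lipschitz maps}\label{sec:con}

Theorem~\ref{thm:split} refines both members of a pair by the same rule, so it cannot be applied directly to $X_\rho$ and $X_\tau$. We join the two spaces by a finite chain of trees in which consecutive trees follow the same rule over long ranges of levels.

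\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The conditions are necessary by Theorem~\ref{thm:B}. Assume that they hold, and let $\fJ$ be the common null ideal. Both $P$ and $Q$ are shapes in $1+\fJ$. Hence refining the members of a balanced pair, by either rule, keeps the pair balanced.

Theorem~\ref{thm:split} applies to $\rho$ and to $\tau$. It gives sets $\cB_\rho$ and $\cB_\tau$ and a common constant $k$. Put $k^+=k+4(L+1)$. For each of the two rules, and each pair of shapes of depth at most $k^+$ that is balanced for the corresponding set, apply part (2) of the theorem and then part (1) to each resulting pair. There are finitely many cases, so the levels of all the terms produced are bounded by some $D\geq k^+$. Fix an integer $N\geq D+L+1$.

For $t\in\{0,\dots,2N\}$, define a rooted tree $T_t$ with weighted vertices as follows. The root has weight $1$. A vertex of weight $\delta$ has children of weights $\delta\tau_j$ if $\ell(\delta)\in[0,t)+2N\Z$, and children of weights $\delta\rho_i$ otherwise. The level of a vertex is that of its weight. The distance between two distinct points of the boundary $\partial T_t$ is the weight of their last common vertex. Then $\partial T_0=X_\rho$ and $\partial T_{2N}=X_\tau$, so it suffices to prove that $\partial T_t\simeq\partial T_{t+1}$.

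Call the sets $\{2Nj\}$ and $[2Nj+t,2Nj+t+1]$, for $j\in\Z$, the \emph{gaps}. Call the components of the complement of their union the \emph{runs}. On each run, both trees follow one and the same rule. The runs of one of the two rules have length at least $N$. By symmetry, we assume that it is the rule $P$. Choose numbers $y_j=y_0+2Nj$, with $0<y_0<2N$, such that $[y_j,y_j+N-1]$ lies in a run of this rule.

A \emph{block} is a finite antichain of vertices, and its \emph{shadow} is the set of boundary points that pass through it. A \emph{matched pair} with \emph{label} $\delta\in\Sigma_\rho$ consists of a block in $T_t$ and a block in $T_{t+1}$ whose weights have formal sums $\delta F$ and $\delta G$, where $(F,G)$ is $\cB_\rho$-balanced. Its depth is the larger of the depths of $F$ and $G$. To \emph{subdivide} a matched pair is to replace it by finitely many matched pairs whose shadows partition its two shadows.

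\begin{claim}\label{cl:transport}
A matched pair of depth at most $k$, whose label has level in $[y_j-2N,y_j)$, can be subdivided into matched pairs of depth at most $k^+$ whose labels have levels in $[y_j,y_j+L)$.
\end{claim}

\begin{proof}
As long as the label $\delta$ has level less than $y_j$, we perform one of two operations.

If all vertices of both blocks have their levels in one run, we form one new pair for each letter of the rule of that run, by taking the corresponding child of every vertex. The shapes do not change, and the label is multiplied by the corresponding entry.

Otherwise, some gap $J$ meets the smallest interval that contains the levels of these vertices. We replace each vertex of level at most $\max J$ by its first descendants of level greater than $\max J$. The label does not change, and the depth grows by at most $L+1$. The gap $J$ is never used again for this pair or for the pairs derived from it.

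While the depth is at most $k^+$, every gap that is used meets $[y_j-2N,y_j+k^+]$. At most four gaps meet this interval. So the second operation is applied at most four times along any sequence of derived pairs. The depth therefore never exceeds $k^+$, and the process stops.
\end{proof}

To each pair given by Claim~\ref{cl:transport}, apply the two refinements chosen at the start of the proof. All the vertices involved have levels in $[y_j,y_j+N-1]$, so these $P$-refinements are realized in both trees. We obtain a subdivision into matched pairs of depth at most $k$. Each new block descends from a single vertex of level at least $y_j$. In $T_{t+1}$ this is ensured by part (2) of Theorem~\ref{thm:split}, and in $T_t$ by part (1). The new labels have levels in $[y_j,y_{j+1})$, so the claim applies again with $j+1$.

Start with the two roots and $j=0$. We obtain nested sequences of clopen partitions of $\partial T_t$ and $\partial T_{t+1}$, with bijections between their atoms that respect inclusion. At stage $j$, every atom has diameter at most $e^{-y_j}$, and two points at distance at most $e^{-y_j-N}$ lie in the same atom. The bijections therefore induce a bijection $\phi:\partial T_t\to\partial T_{t+1}$ such that
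\[
d(x,x')\leq e^{-y_j-N}\implies d(\phi(x),\phi(x'))\leq e^{-y_j}
\]
for all $j\geq0$. The same holds for $\phi^{-1}$. Since $y_{j+1}-y_j=2N$, the map $\phi$ is bi-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Suppose that $X_\rho\simeq X_\tau$. Theorem~\ref{thm:B} gives the equality of the invariants. Its last statement, applied to $\fn=\fJ_\rho$, shows that $\tau$ is exact. The converse is Theorem~\ref{thm:A}.
\end{proof}

\subsection{A family classified by one rational number}\label{sec:family}
Let $x,y\in(0,1)$ be multiplicatively independent. Let $S_0$ be the monoid generated by $x^2$, $y$ and $xy$, and put
\[
f=(1+x^2)(1-2x)-y(2+x^2).
\]
Let $\mathcal F$ be the family of contraction vectors $\rho$ such that $S_\rho=S_0$ and $f$ divides $1-P$. For $a\in\Z[x,y]$, write $a=a_0(x)+a_1(x)y+\cdots$. For $\rho\in\mathcal F$, define
\[
\kappa(\rho)=\frac{P_1(-1/2)}{P_1(1/2)}.
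\]

\begin{proposition}\label{prop:family}
All vectors in $\mathcal F$ have the same hypersurface and the same scaling monoid, and they satisfy the hypothesis of Theorem~\ref{thm:C}. For $\rho,\tau\in\mathcal F$, we have $X_\rho\simeq X_\tau$ if and only if $\kappa(\rho)=\kappa(\tau)$.
\end{proposition}

\begin{proof}
We treat $x$ and $y$ as coordinates. The polynomial $f$ is irreducible, so $V_\rho$ is given by $y=(1+x^2)(1-2x)/(2+x^2)$ with $0<x<1/2$. For $\sigma\in\Sigma_\rho$, the function $\hat\sigma$ is a polynomial in $x^2$, $y$ and $xy$. It is thus a rational function of $x$ with equal values at $x=\pm\sqrt{-1}$. By Lemma~\ref{lem:finite}, $\sigma=x^\alpha y^\beta$ with rational $\alpha,\beta\geq0$. So these exponents are integers, and $\sigma$ is not an odd power of $x$. Hence $\Sigma_\rho=S_0$, and $\rho$ is exact.

For $h\in\Z[x,y]$, the product $fh$ lies in $\Lambda=\Z[S_0]$ exactly when $h_0\in(1+2x)\Z[x^2]$. So $\fN$ is generated by $(1+2x)f$, $yf$ and $xyf$. Put
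\[
\lambda(a)=a_1(-1/2)-\kappa(\rho)\,a_1(1/2).
\]
For $a\in\fN$ we have $a_0(\pm1/2)=0$. Hence $\lambda(ya)=\lambda(xya)=0$ and $\lambda(x^2a)=\lambda(a)/4$. By Lemma~\ref{lem:ord}(3), $\fN\cap\ker\lambda$ is a support. It contains $1-P$ but not $yf$. We show that it equals $\fJ_\rho$. As $\fN/\fJ_\rho$ is torsion-free, it suffices to prove that this group has rank at most one.

Write $1-P=fg$. By the proof of Lemma~\ref{lem:multiple}, $g$ has a nonzero multiple $F\in\N[x,y]$, which we may take divisible by neither $x$ nor $y$. Then $F/g\in\Z[x,y]$, and $F$ has terms of the forms $x^\alpha$ and $y^\beta$. Let $\fp=y\Z[x,y]$, which is an ideal of $\Lambda$. For every monomial $\delta\in\fp$, we have $\delta F\fN\subseteq(1-P)\Lambda$. Lemma~\ref{lem:ord}(1), applied to $\delta F$ and to $\delta x^\alpha F$, gives $(x^{2\alpha}+y^\beta)\delta\fN\subseteq\fJ_\rho$. Since $x^{2\alpha}+y^\beta\gg0$, we conclude that $\fp\fN\subseteq\fJ_\rho$.

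We have $g_0=(1+2x)b$, where $b\in\Z[x^2]$ is positive on $[0,1/2]$. Thus $1-P_0=(1-4x^2)(1+x^2)b$. This element annihilates $\fN/\fJ_\rho$, so $1-4x^2$ does too. Hence $(\fN/\fJ_\rho)\otimes\Q$ is spanned over $\Q$ by the three generators of $\fN$. They satisfy two independent relations, since
\[
yf+2xyf\in\fp\fN\qquad\text{and}\qquad b(1+2x)f-(1-P)\in f\fp.
\]
So $\fJ_\rho=\fN\cap\ker\lambda$. This ideal depends only on $\kappa(\rho)$, and it contains $1-Q$ only if $\kappa(\tau)=\kappa(\rho)$. Theorem~\ref{thm:A} finishes the proof.
\end{proof}

\begin{example}\label{ex:three}
Taking for $g$ the polynomials $1+2x$, $(1+2x)(1+y)+y^2$ and $1+2x+y$, we get three members of $\mathcal F$:
\begin{align*}
P&=3x^2+4x^4+y(2+4x+x^2+2x^3),\\
P'&=3x^2+4x^4+y(1+4x+4x^2+2x^3+4x^4)+y^2(1+6x+4x^3)+y^3(2+x^2),\\
P''&=3x^2+4x^4+y(1+6x+4x^3)+y^2(2+x^2).
\end{align*}
For $x=1/5$ and $y=1/7$, all three are realized by dust-like subsets of the line. The values of $\kappa$ are $0$, $0$ and $-5/9$. So the first two sets are bi-Lipschitz equivalent, and the third is not equivalent to them.
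\end{example}

\section{Remaining cases and open questions}

\subsection{Vectors that are not exact}
Theorem~\ref{thm:B} compares the rings generated by $\rho$ and $\tau$ modulo one support at a time. Our construction needs more: each ring must be all of $\Z[\Sigma_\rho]$ modulo the intersection of the supports. By Proposition~\ref{prop:exact}, this can fail only if $1-P$ or $1-Q$ is reducible and the test on some extreme ray fails for the same vector.

\begin{question}
Which further conditions, if any, are needed to classify contraction vectors that are not exact?
\end{question}

\subsection{Computability of the null ideal}
The survey \cite{RRW13} also asks for an algorithm that decides bi-Lipschitz equivalence. For exact vectors, Theorem~\ref{thm:A} reduces this to comparing the three invariants, which leads to the following problem.

\begin{question}
Can generators of $\fJ_\rho$ be computed from the multiplicative relations between the entries of $\rho$?
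\end{question}

\end{document}
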